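\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title{A short proof of the Cameron-Praeger conjecture\\ for Steiner 6-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{\underline{ABSTRACT}}
\end{center}

Cameron and Praeger conjectured in 1993 that a non-trivial $6$-design is never block-transitive.
For Steiner designs this was established in two stages: Huber (2010) excluded all groups but certain $\PGaL(2,2^e)$ and $\PGaL(2,3^e)$, and Wang, Huang and Liu (2026) excluded these.
We replace both stages by one short argument, starting from the list of $3$-homogeneous groups.
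Its main step is a count of subgroups of order $3$, which treats all groups between $\PSL(2,q)$ and $\PGaL(2,q)$ together, in every characteristic.

\section{Introduction}\label{sec1}

Let $\mathcal P$ be a set of $v$ \emph{points} and $\mathcal B$ a family of $k$-subsets of $\mathcal P$, the \emph{blocks}.
The pair $\mathcal D=(\mathcal P,\mathcal B)$ is a $t$-$(v,k,\lambda)$ \emph{design} if any $t$ points lie in precisely $\lambda$ common blocks.
When $\lambda=1$ it is a \emph{Steiner $t$-design}, and such a design is \emph{non-trivial} if $t<k<v$.
We write $\Aut(\mathcal D)$ for the group of permutations of $\mathcal P$ that map blocks to blocks.
A subgroup of $\Aut(\mathcal D)$ with a single orbit on $\mathcal B$ is \emph{block-transitive}, and so is a design that has such a group.

The \textbf{Cameron-Praeger conjecture} \cite{CP} states that non-trivial block-transitive $6$-designs do not exist.
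Its authors showed that the group of such a design would be $3$-homogeneous, that is, transitive on the $3$-subsets of $\mathcal P$.
The $3$-homogeneous groups are known, by the classification of the finite simple groups, so the problem is to exclude each of them.

For $\lambda=1$, Huber \cite{Huber} went through these groups.
Most of his work concerns the groups with socle $\PSL(2,p^e)$, where he distinguishes cases according to $p$ and to the field automorphisms that fix a block.
He left open $\PGaL(2,p^e)$ with $p\in\{2,3\}$ and $e$ an odd prime power.
Wang, Huang and Liu \cite{WHL} recently settled these groups.
They compare the number of blocks fixed by an involution with the order of its centraliser, deduce that $e<13$, and examine the remaining fields.
Their introduction also surveys the partial results for $\lambda>1$.
Together, the two papers prove the following theorem.

\begin{theorem}\label{main}
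If $\mathcal D$ is a non-trivial Steiner $6$-design, then no subgroup of $\Aut(\mathcal D)$ is block-transitive.
\end{theorem}

We prove Theorem \ref{main} without using the results of either paper.
We keep only their common starting point, the $3$-homogeneity of the group and the list of $3$-homogeneous groups.

Our counting tool, Lemma \ref{count}, is adapted from the involution count in \cite[Lemma 2.9]{WHL}.
The observation behind it, that a group preserving six points fixes the block through them, is also used in \cite{Huber}, as is the prime divisor test of Lemma \ref{prime}.
What is new here is to count the subgroups of order $3$ in $\PSL(2,q)$.
Three points form an orbit of at most one such subgroup, and this alone gives $k\leq14$, whatever $q$ is.
No centralisers or field automorphisms have to be analysed, and no characteristic is exceptional.
The same lemma, applied to translations, excludes all the affine groups at once.

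\section{Preliminaries}\label{sec2}

Throughout, $\mathcal D=(\mathcal P,\mathcal B)$ is a non-trivial Steiner $6$-design with $v$ points and $b$ blocks of size $k\geq7$.
For $0\leq s\leq6$, the number of blocks through $s$ given points is the integer $\lambda_s=\binom{v-s}{6-s}/\binom{k-s}{6-s}$.
In particular,
\begin{equation}\label{eqb}
\lambda_5=\frac{v-5}{k-5},\qquad b=\lambda_0=\frac{v(v-1)\cdots(v-5)}{k(k-1)\cdots(k-5)}.
\end{equation}

We quote two results.

\begin{lemma}[{\cite[Theorem 2.1]{CP}}]\label{hom}
A block-transitive automorphism group of a $6$-design with $k\leq v-6$ is $3$-homogeneous on the points.
\end{lemma}

\begin{lemma}[{\cite{Cam81,Kantor}; the full list is reproduced in \cite[Section 3.3]{Huber}}]\label{list}
Let $G$ be a $3$-homogeneous permutation group of degree $v\geq13$. Then one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $G$ contains the alternating group $A_v$;
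\item $v\in\{22,23,24\}$ and $M_v\leq G\leq\Aut(M_v)$, where $M_v$ is the Mathieu group;
\item $v=2^d$ and $G$ has a regular elementary abelian normal subgroup;
\item $v=q+1$ for a prime power $q$, and $\PSL(2,q)\leq G\leq\PGaL(2,q)$ acts naturally on $\GF(q)\cup\{\infty\}$.
\end{enumerate}
\end{lemma}

The next lemma is the case $t=6$ of a bound of Cameron \cite[Theorem 3A.4]{Cam76}.
We include a proof for completeness.

\begin{lemma}\label{bound}
We have $\lambda_5\geq k-3$, that is, $v-5\geq(k-3)(k-5)$. In particular, $v\geq k+6\geq13$.
\end{lemma}

\begin{proof}
Take a block $B$, a $4$-subset $T$ of $B$ and a point $x\notin B$.
For each $y\in B\setminus T$, the block through $T\cup\{x,y\}$ meets $B$ in exactly $T\cup\{y\}$.
This gives $k-4$ different blocks through $T\cup\{x\}$, so $\lambda_5\geq k-4$.

Suppose that equality holds, and put $n=k-5\geq2$.
Then $v=n^2+n+5$ and $\lambda_3=(n^2+n+2)(n^2+n+1)/(n+2)$, so $n+2$ divides $12$.
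Hence $(v,k)=(11,7)$, $(25,9)$ or $(115,15)$.
These give, respectively, $\lambda_2=126/5$, $b=6325/3$ and $\lambda_2=\binom{113}{4}/\binom{13}{4}$.
None is an integer (the last has $13$ in its denominator).

Finally, $(k-3)(k-5)\geq2(k-3)\geq k+1$, so $v\geq k+6$.
\end{proof}

\begin{lemma}\label{prime}
Let $G\leq\Aut(\mathcal D)$ be block-transitive. Every prime $\ell>k$ with $v-5\leq\ell\leq v$ divides $|G|$.
\end{lemma}

\begin{proof}
By \eqref{eqb}, $\ell$ divides $b$, and $b$ is the length of an orbit of $G$.
\end{proof}

\begin{lemma}\label{count}
Let $G\leq\Aut(\mathcal D)$ be block-transitive, let $N$ be a normal subgroup of $G$, and let $r\in\{2,3\}$.
Suppose that $N$ has exactly $m\geq1$ subgroups of order $r$, and that each of them fixes fewer than $r$ points. Then
\[
b\binom{\lfloor k/r\rfloor}{6/r}\leq m\binom{\lfloor v/r\rfloor}{6/r}.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(C,S)$, where $C\leq N$ has order $r$ and $S$ is a $6$-set that is a union of $C$-orbits of length $r$.
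Each $C$ has $\lfloor v/r\rfloor$ orbits of length $r$, so the right-hand side is the number of pairs.

Choose one pair $(C,S)$. Since $C$ preserves $S$, it fixes the unique block containing $S$.
As $G$ is block-transitive and normalises $N$, every block $B$ is therefore fixed by some subgroup $C_B\leq N$ of order $r$.
This subgroup has $\lfloor k/r\rfloor$ orbits of length $r$ in $B$.
So there are at least $\binom{\lfloor k/r\rfloor}{6/r}$ pairs whose $6$-set lies in $B$.
No $6$-set lies in two blocks, and the inequality follows.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec3}

Suppose that $G\leq\Aut(\mathcal D)$ is block-transitive.
By Lemmas \ref{bound} and \ref{hom}, $G$ is $3$-homogeneous of degree $v\geq13$, so it is one of the groups in Lemma \ref{list}.

\begin{lemma}\label{easy}
Cases {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Lemma \ref{list} do not occur.
\end{lemma}

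\begin{proof}
(i) Take a block $B$ and distinct points $x\in B$ and $y,z\notin B$.
The $3$-cycle $(x\,y\,z)\in G$ maps $B$ to a different block sharing $k-1\geq6$ points with $B$, which is impossible.

(ii) Here $k\leq8$ by Lemma \ref{bound}, so $19$ divides $|G|$ by Lemma \ref{prime}.
But the prime divisors of $|\Aut(M_v)|$ are among $2,3,5,7,11,23$.

(iii) The regular normal subgroup has $v-1$ subgroups of order $2$, and none of them fixes a point.
Also $k$ is even, because $k-5$ divides the odd number $v-5$.
Lemma \ref{count} with $r=2$ gives
\[
b\,k(k-2)(k-4)\leq(v-1)\,v(v-2)(v-4).
\]
By \eqref{eqb}, this says that $(v-3)(v-5)\leq(k-1)(k-3)(k-5)$.
Since $v-5\geq(k-3)(k-5)$, we get $v-3\leq k-1$, contrary to $v\geq k+6$.
\end{proof}

It remains to treat case (iv), in which $v=q+1$.
Exactly two of the numbers $k,k-1,\dots,k-5$ are multiples of $3$.
Let $K$ be the product of the other four.

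\begin{lemma}\label{key}
In case {\rm(iv)} of Lemma \ref{list},
\begin{equation}\label{eqkey}
2(q-3)(q-4)\leq K.
\end{equation}
\end{lemma}

\begin{proof}
The normal subgroup $N=\PSL(2,q)$ of $G$ has order divisible by $3$, so it has $m\geq1$ subgroups of order $3$.
Put $a=\lfloor v/3\rfloor$ and $c=\lfloor k/3\rfloor$.

A fractional linear transformation is determined by the images of three points.
Hence a subgroup of order $3$ in $N$ fixes at most two points, and so has $a$ orbits of length $3$.
For the same reason, a $3$-set is an orbit of at most one such subgroup.
Thus $ma\leq\binom v3$, and Lemma \ref{count} with $r=3$ gives
\[
b\,c(c-1)\leq ma(a-1)\leq\binom v3\frac{v-3}{3}=\frac{v(v-1)(v-2)(v-3)}{18}.
\]
The two multiples of $3$ among $k,\dots,k-5$ are $3c$ and $3c-3$.
So by \eqref{eqb} the left-hand side equals $v(v-1)\cdots(v-5)/(9K)$.
Therefore $2(v-4)(v-5)\leq K$, which is \eqref{eqkey}.
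\end{proof}

\begin{lemma}\label{proj}
Case {\rm(iv)} of Lemma \ref{list} does not occur.
\end{lemma}

\begin{proof}
By Lemma \ref{bound}, $q-4\geq(k-3)(k-5)$, and hence $q-3\geq(k-4)^2$.
So \eqref{eqkey} gives $2(k-3)(k-4)^2(k-5)\leq K$.
We cancel the common factors and recall that $k\geq7$.
\begin{itemize}
\item If $k\equiv0\pmod 3$, then $2(k-3)(k-4)\leq(k-1)(k-2)$, which fails for all $k\geq9$.
\item If $k\equiv1\pmod 3$, then $2(k-4)^2\leq k(k-2)$, so $k=7$ or $10$.
\item If $k\equiv2\pmod 3$, then $2(k-4)(k-5)\leq k(k-1)$, so $k=8$, $11$ or $14$.
\end{itemize}
For these five values of $k$, the integers $q=4+\lambda_5(k-5)$ with $\lambda_5\geq k-3$ that satisfy \eqref{eqkey} are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\hline
$k$ & $7$ & $8$ & $10$ & $11$ & $14$\\
\hline
$K/2$ & $140$ & $560$ & $1400$ & $3080$ & $10010$\\
$q$ & $12,\,14$ & $19,\,22,\,25$ & $39$ & $52,\,58$ & $103$\\
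\hline
\end{tabular}
\end{center}
The only prime powers among them are $q=19$, $25$ and $103$.
In each case $q-2=v-3$ is a prime greater than $k$, so it divides $|G|$ by Lemma \ref{prime}.
But $|G|$ divides $|\PGaL(2,q)|$, which for these $q$ divides $2(q-1)q(q+1)$.
The prime $q-2\geq17$ divides none of these factors, a contradiction.
\end{proof}

Lemmas \ref{easy} and \ref{proj} exclude every group in Lemma \ref{list}, and Theorem \ref{main} is proved. \qed

\end{document}
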